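# Short proofs of two theorems on outer-string graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antić, Jelínek, Kratochvíl and Stumpf proved that a cyclically ordered $\{C_3,C_5\}$-free graph has a constrained outer-string representation if and only if no two independent edges alternate. They also proved that every class between the outer-1-string graphs and the outer-string graphs is NP-hard to recognize. We give short proofs of both theorems. The first proof needs only that every 5-cycle has at least two chords, so it also covers the chordal case, due to Biedl, Cornelsen, Kratochvíl and Rutter. The second is a reduction from Betweenness whose only gadget is a pair of independent edges.

## 1. Introduction

A *string* is a simple arc in the closed unit disk $D$ that meets the boundary $\partial D$ exactly in one of its ends. This end is its *anchor*, and the other end is its *tip*. An *outer-string representation* of a graph assigns a string $v^*$ to each vertex $v$, with distinct anchors, so that two strings meet if and only if their vertices are adjacent. It is an *outer-1-string representation* if any two strings that meet do so in a single proper crossing.

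If the vertices are given with a cyclic order, a representation is *constrained* when the anchors appear in that order. Two pairs $\{a,b\}$ and $\{c,d\}$ *alternate* if their cyclic order is $a,c,b,d$ or $a,d,b,c$. Two edges are *independent* if they are disjoint and no edge joins them.

### Previous results

A graph with two alternating independent edges has no constrained representation (Sinden [6]). The converse fails in general. It was proved for chordal graphs by Biedl, Cornelsen, Kratochvíl and Rutter [2], and for graphs with no induced $C_3$ or $C_5$ by Antić, Jelínek, Kratochvíl and Stumpf [1]. See [4] for a recent overview. The second main result of [1], which answers a question from [2], is Theorem 2 below. I know of no proofs of the two theorems of [1] other than the original ones.

### Results of this paper

**Theorem 1.** *Let $G$ be a cyclically ordered graph in which every 5-cycle has at least two chords. Then $G$ has a constrained outer-string representation if and only if no two independent edges alternate.*

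The condition can clearly be tested in polynomial time. A $\{C_3,C_5\}$-free graph has no 5-cycle at all, because a chord would create a triangle. So Theorem 1 contains the characterization in [1]. It also contains the chordal case [2], since a 5-cycle with at most one chord contains an induced $C_4$ or $C_5$. To my knowledge this common generalization is new.

**Theorem 2** ([1]). *Let $\mathcal G$ be a class of outer-string graphs that contains all outer-1-string graphs. Then deciding membership in $\mathcal G$ is NP-hard.*

The main contribution is the two proofs.

**For Theorem 1**, we keep from [1] the idea of extending a string along a path while pushing other strings ahead of it. The difficulty is to find a safe path. In [1] this takes a colouring of the vertices, a theory of pockets, barriers and chunks, an inner induction with a case analysis, and a directed partial dual graph. We replace all of this with one observation: if a family of strings separates two points, then two of the strings already do. The path can then be chosen greedily. The observation follows from a standard kind of crossing-parity count; compare the uses of parity in [1] and [3].

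**For Theorem 2**, the reduction in [1] starts from not-all-equal 3-SAT. It uses a long cycle to fix the positions of variable gadgets and clause gadgets, and it draws the clause gadgets case by case. Our reduction has a single four-vertex gadget, needs no such cycle, and has one uniform drawing.

Besides the NP-completeness of Betweenness [5], we use only elementary plane topology, in particular these two facts.

* **(A)** Two curves in $D$ that join alternating pairs of boundary points must meet.
* **(B)** If a path from $x$ to $z$ in general position crosses a closed curve an odd number of times, then every path from $x$ to $z$ meets that curve.

## 2. Proof of Theorem 1

If independent edges $ab$ and $cd$ alternate, then the disjoint sets $a^*\cup b^*$ and $c^*\cup d^*$ contradict (A). It remains to prove the converse.

In the rest of this section, strings and paths are polygonal and in general position. Paths lie in the open disk. A family of strings *separates* two points if every path between them meets one of the strings.

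**Lemma.** *Let $x$ and $z$ be points of the open disk that lie on no string of a finite family $\mathcal S$. If $\mathcal S$ separates $x$ from $z$, then so do some two crossing strings of $\mathcal S$.*

*Proof.* Suppose that no two crossing strings separate $x$ from $z$. Fix any path $\pi$ from $x$ to $z$. For a point $p$ on a string $s$, let $w_s(p)\in\mathbb Z_2$ count the crossings of $\pi$ with the part of $s$ between its anchor and $p$.

If $s$ and $s'$ cross at $p$, then $w_s(p)=w_{s'}(p)$. To see this, apply (B) to the closed curve that follows $s$ from its anchor to $p$, follows $s'$ from $p$ to its anchor, and returns along $\partial D$.

The strings and $\partial D$ form a plane multigraph whose vertices are the anchors, tips and crossings. We have just seen that the functions $w_s$ define a single function $w$ on its vertices. Modulo 2, the path $\pi$ crosses each edge $pq$ exactly $w(p)+w(q)$ times. For an edge on $\partial D$, both numbers are zero.

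Let $f$ be the face containing $x$, and consider the edges that have $f$ on exactly one side. They form a subgraph with all degrees even, so the sum of $w(p)+w(q)$ over them is zero. Thus $\pi$ crosses these edges an even number of times, and therefore ends in $f$. So $\mathcal S$ does not separate $x$ from $z$. ∎

Now assume that no two independent edges of $G$ alternate. Call a family of strings $(v^*)_{v\in V(G)}$, anchored in the prescribed order, *legal* if nonadjacent vertices have disjoint strings. Short disjoint stubs form a legal family. So the theorem follows by applying the next claim to each edge in turn.

**Claim.** *Given a legal family and an edge $gt$, there is a legal family that keeps all the existing crossings and in which the strings of $g$ and $t$ cross.*

Let $N$ be the set of neighbours of $t$. Fix a point $z$ of $t^*$ that is neither an end nor a crossing. For $h\in N$, define:

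* $X_h$, the set of vertices adjacent to neither $h$ nor $t$ (so $h,t\notin X_h$);
* $F_h$, the open set of points that can be joined to $z$ by a path avoiding the strings of $X_h$.

By legality, the strings of $X_h$ are disjoint from $h^*\cup t^*$.

**Step 1.** *For $h\in N$, every point $x$ of $h^*$ other than its anchor lies in $F_h$.*

Let $u,v\in X_h$ have crossing strings. Then $uv$ and $ht$ are independent edges, so they do not alternate. Hence one of the two arcs of $\partial D$ between the anchors of $h$ and $t$ misses $u^*\cup v^*$. Go from $x$ along $h^*$, then just inside this arc, then along $t^*$ to $z$. This path avoids $u^*\cup v^*$. So no two crossing strings of $X_h$ separate $x$ from $z$, and the Lemma gives $x\in F_h$.

**Step 2.** *Let $T\subseteq N$, and let $x$ lie in $F_h$ for every $h\in T$. Then some path from $x$ to $z$ avoids all the strings of $X=\bigcup_{h\in T}X_h$.*

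Otherwise, the Lemma gives two crossing strings $u^*,v^*$ that separate $x$ from $z$, with $u\in X_h$ and $v\in X_k$ for some $h,k\in T$. Since $x\in F_h$, we have $v\notin X_h$. As $v$ is not adjacent to $t$, it is adjacent to $h$. Symmetrically, $u$ is adjacent to $k$, and in particular $h\ne k$. Now $t,h,v,u,k$ is a 5-cycle whose only possible chord is $hk$. This contradicts the hypothesis.

**Step 3.** *There is a simple path $\gamma$ from the tip of $g^*$ to $z$ with the following property.*

> $(*)$ For every $h\in N$: once $\gamma$ has met $h^*$, it meets no string of $X_h$.

Here $\gamma$ meets $g^*$ at its starting point.

We walk from the tip of $g^*$, and let $T$ be the set of vertices of $N$ whose strings we have met so far. We maintain that the current point lies in $F_h$ for every $h\in T$. Initially $T=\{g\}$, and this holds by Step 1.

Follow the path to $z$ given by Step 2. It stays in $F_h$ for every $h\in T$. If it crosses a string $k^*$ with $k\in N\setminus T$, stop just after the first such crossing. By Step 1 we are then in the open set $F_k$ as well. So we may add $k$ to $T$ and continue along a new path given by Step 2.

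Since $T$ can grow only finitely often, we reach $z$. The walk satisfies $(*)$, and cutting out its loops preserves $(*)$.

**Step 4.** *Push the strings of $N$ off the end of $\gamma$, and append $\gamma$ to $g^*$.*

Prolong $\gamma$ slightly beyond $z$, so that it crosses $t^*$. In a thin strip around $\gamma$, choose coordinates in which $\gamma=[0,1]\times\{0\}$, starting at the origin, and strings cross $\gamma$ along vertical segments. Let the strings of $N$, including $g^*$, cross $\gamma$ at the positions $0<a_1<\dots<a_m<1$.

Choose tiny numbers $0<\varepsilon_1<\dots<\varepsilon_m$. For each $i$, replace the piece of string $\{a_i\}\times[-\varepsilon_i,\varepsilon_i]$ by the other three sides of the rectangle
$$[a_i,\,1+\varepsilon_i]\times[-\varepsilon_i,\varepsilon_i].$$
Then append $\gamma$ to $g^*$. No old crossing is lost, and $g^*$ now crosses $t^*$.

The new pieces, namely $\gamma$ and the $m$ nested detours, are pairwise disjoint. Each passes through the gaps opened at all later positions. So the strings of $N$ stay simple and gain no crossings with one another.

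Finally, suppose that a new piece of $h^*$ crosses a string $u^*$ with $u\notin N$. Then $\gamma$ crossed $u^*$ after meeting $h^*$, so $u\notin X_h$ by $(*)$. As $u$ is not adjacent to $t$, it is adjacent to $h$. Hence the new family is legal. This proves the Claim and Theorem 1. ∎

## 3. Proof of Theorem 2

An instance of Betweenness consists of a finite set $S$ and a list of triples $(a,b,c)$ of distinct elements. It asks whether $S$ has a linear order in which $b$ lies between $a$ and $c$ for every listed triple. This problem is NP-complete (Opatrny [5]).

For four distinct elements, say that a cyclic order satisfies the *constraint* $ab|cd$ if $\{a,b\}$ and $\{c,d\}$ do not alternate. Add a new element $\infty$ to $S$, and replace each triple $(a,b,c)$ by the two constraints
$$\infty a\,|\,bc \qquad\text{and}\qquad ab\,|\,c\infty .$$
When the circle is cut at $\infty$, these say that neither $a$ nor $c$ is the middle element of the triple. So the instance is solvable if and only if some cyclic order satisfies all the constraints.

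**The graph.** Number the constraints $1,\dots,m$. The graph $G$ has one vertex for each element of $S\cup\{\infty\}$. For the $i$-th constraint $ab|cd$ it has four more vertices $a_i,b_i,c_i,d_i$, called the *copies* of $a,b,c,d$ with *index* $i$. The edges are as follows.

1. Each element is adjacent to its own copies.
2. Any two copies with different indices are adjacent.
3. For the $i$-th constraint $ab|cd$, the pairs $a_ib_i$ and $c_id_i$ are edges.

The graph is constructed in polynomial time. The two implications below show that $G\in\mathcal G$ if and only if the constraints can be satisfied.

**If $G$ is an outer-string graph, the constraints can be satisfied.** Let $ab|cd$ be the $i$-th constraint. No edge joins the paths $a,a_i,b_i,b$ and $c,c_i,d_i,d$. Their strings therefore form two disjoint path-connected subsets of $D$. By (A), the anchors of $a,b$ do not alternate with those of $c,d$. (The same observation is used in [1, 2].) So the cyclic order of the anchors of the elements satisfies every constraint.

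**If the constraints can be satisfied, $G$ is an outer-1-string graph.** We draw on the cylinder $(\mathbb R/\mathbb Z)\times[0,\infty)$. This is homeomorphic to $D$ minus its centre, with $\partial D$ at height 0.

Give the elements $x$ disjoint closed intervals $I_x\subset\mathbb R/\mathbb Z$, arranged in a cyclic order that satisfies the constraints. Anchor $x$ at the left end of $I_x$, and anchor its copies at distinct interior points of $I_x$. Draw the strings as follows.

* An element $x$ rises vertically to height 1 and then runs horizontally to the right end of $I_x$.
* A copy with index $i$ and anchor $\theta$ rises vertically to height $2i$. It then makes one full turn along the helix $\{(\theta+s,\,2i+s):0\le s\le1\}$.

Each element crosses each of its copies once and meets nothing else. If $i<j$, a copy with index $j$ is vertical up to height $2j>2i+1$, so it crosses each copy with index $i$ exactly once. The four copies with the same index are disjoint, since their positions differ at every height. This realizes exactly the edges of types 1 and 2.

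Now let $ab|cd$ be the $i$-th constraint. Since it is satisfied, the anchors of $a_i$ and $b_i$ are consecutive among the four anchors with index $i$. By symmetry, assume that $a_i$ is anchored at $\theta$ and that the next of these four anchors is that of $b_i$, at $\theta+\delta$ with $0<\delta<1$.

For $0<\delta'<1$, a helix with index $i$ that starts at position $\theta+\delta'$ passes position $\theta$ at height $2i+1-\delta'$. So the first string directly below the tip $(\theta,2i+1)$ of $a_i^*$ is $b_i^*$. Extend $a_i^*$ straight down until it has just crossed $b_i^*$. Do the same for the pair $c_i,d_i$.

These extensions lie on distinct vertical lines, and each creates exactly one crossing. They realize the edges of type 3 and complete an outer-1-string representation of $G$. ∎

## 4. Remarks on Theorem 1

**Both excluded graphs matter.** The hypothesis excludes two induced subgraphs: $C_5$ and the *house*, which is a 5-cycle with one chord. Neither exclusion can simply be dropped. Sinden [6] showed that for $n\ge4$ the complement of $C_n$, in the natural cyclic order of $C_n$, has no constrained representation. For $n=5$ and $n=6$ this graph has no two independent edges. For $n=5$ it has no induced house, and for $n=6$ it has no induced $C_5$.

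**The hypothesis is used only at $t$.** The Claim needs only that there is no 5-cycle $t,h,v,u,k$ with no chord except possibly $hk$. Hence Theorem 1 holds whenever every nonempty induced subgraph has one such vertex $t$. Indeed, represent $G-t$ by induction, add a stub for $t$, and apply the Claim to the edges at $t$.

For example, let $G$ be the complement of a chordal graph. Take $t$ to be a simplicial vertex of that chordal graph. The non-neighbours of $t$ in $G$ then span no edge $uv$, so $t$ qualifies. Moreover, $G$ has no two independent edges. The same proof therefore gives another result of [2]: complements of chordal graphs have a constrained representation for every cyclic order.

## References

[1] T. Antić, V. Jelínek, J. Kratochvíl and P. Stumpf. *Two results on outer-string graphs.* arXiv:2605.12253, 2026.

[2] T. Biedl, S. Cornelsen, J. Kratochvíl and I. Rutter. *Constrained outer-string representations.* GD 2024, LIPIcs 320, 10:1–10:18. Journal version: Discrete Applied Mathematics 390 (2026), 114–134.

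[3] S. Cabello and P. Giannopoulos. *The complexity of separating points in the plane.* Algorithmica 74 (2016), 643–663.

[4] L. Feuilloley, M. Habib and A. Sorondo. *Constrained intersection representations and forbidden patterns.* arXiv:2611.16849, 2026.

[5] J. Opatrny. *Total ordering problem.* SIAM Journal on Computing 8 (1979), 111–114.

[6] F. W. Sinden. *Topology of thin film RC circuits.* Bell System Technical Journal 45 (1966), 1639–1662.
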